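\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\Relint}{Relint}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Weighted Ehrhart reciprocity via integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the reciprocity theorem of Maxim--Sch\"urmann for the generalized weighted Ehrhart polynomials of a lattice polytope, for all Laurent polynomial weights and all homogeneous polynomial functions $\varphi$. Given a face $Q$, we replace each lattice point by a small reflected copy of $Q$. The sum of $\varphi$ over the lattice points of a dilate of $Q$ then becomes an integral, given by one formula for positive, zero and negative dilations. Integration over pyramids shows that this integral is a polynomial in the dilation parameter. Polynomiality, the constant term and reciprocity follow at the same time.
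\end{abstract}

\maketitle

\section{Introduction}

The main result of Maxim--Sch\"urmann \cite[Thm.1.6]{MS} is a reciprocity formula which contains those of Ehrhart--Macdonald \cite{Ma}, Brion--Vergne \cite{BV} and Beck--Gunnells--Materov \cite{BGM}. It is proved in \cite{MS} with equivariant mixed Hodge modules on toric varieties. We prove it here by elementary integration, assuming no result from Ehrhart theory.

\subsection{Weight functions, duality and reciprocity}
Let $M\cong\bZ^n$ be a lattice. Fix a lattice polytope $P$ of dimension $n$ in $M_\bR=M\otimes\bR$, and a homogeneous polynomial $\varphi\colon M_\bR\to\bC$ of degree $r$. We write $Q\preceq P$ if $Q$ is a non-empty face of $P$, and $\Relint$ for the relative interior. A {\it weight function} $f$ is a choice of $f_Q(y)\in\bZ[y^{\pm1}]$ for every $Q\preceq P$.

\begin{df}[\cite{MS}]
The {\it generalized weighted Ehrhart polynomials} are given for $\ell\in\bZ_{>0}$ by
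\begin{equation}\label{defE}
\begin{split}
\wti E^\varphi_{P,f}(\ell,y)&:=\sum_{Q\preceq P}f_Q(y)\cdot(1+y)^{\dim Q}\cdot\sum_{m\in\Relint(\ell Q)\cap M}\varphi(m),\\
E^\varphi_{P,f}(\ell,y)&:=(1+y)^r\cdot\wti E^\varphi_{P,f}(\ell,y).
\end{split}
\end{equation}
The {\it dual} of $f$ is the weight function
\begin{equation}\label{defD}
\bD(f)_Q(y):=\sum_{Q\preceq G\preceq P}(1+y)^{\dim G-\dim Q}\cdot(-y)^{-\dim G}\cdot f_G(1/y).
\end{equation}
\end{df}

The following statement combines \cite[Thm.1.6]{MS} with the polynomiality \cite[Thm.A.1]{MS} needed to formulate it.

\begin{thm}[Reciprocity for duality]\label{main}
For every weight function $f$, both expressions in \eqref{defE} are polynomials in $\ell$. For all $\ell\in\bZ$ they satisfy
\begin{align}
\wti E^\varphi_{P,f}(-\ell,y)&=(-1)^r\cdot\wti E^\varphi_{P,\bD(f)}(\ell,1/y),\label{rec1}\\
E^\varphi_{P,f}(-\ell,y)&=(-y)^r\cdot E^\varphi_{P,\bD(f)}(\ell,1/y).\label{rec2}
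\end{align}
\end{thm}

\subsection{Integral viewpoint on lattice point sums}
For a lattice polytope $Q\subset M_\bR$ of any dimension $d$, and for $\ell\in\bZ$, set
\begin{equation}\label{defS}
S_Q(\ell):=\begin{cases}
\displaystyle\sum_{m\in\Relint(\ell Q)\cap M}\varphi(m)&\text{if }\ell>0,\\[3ex]
\displaystyle(-1)^d\cdot\sum_{m\in\ell Q\cap M}\varphi(m)&\text{if }\ell\le0.
\end{cases}
\end{equation}
As observed in \cite[Rem.1.7]{MS}, Theorem \ref{main} is equivalent to the reciprocity of \cite[Prop.4.1]{BV} for all faces of $P$. So the real task is to prove the latter, which we state as follows.

\begin{thm}[Reciprocity for one polytope]\label{one}
The function $S_Q$ is a polynomial of degree at most $r+d$ on all of $\bZ$.
\end{thm}

Our proof rests on an exact formula. Take a small $\eps>0$, and spread each value $\varphi(m)$ over the set $m-\eps\Relint(Q)$. The resulting function $\psi$ satisfies
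\begin{equation}\label{key}
\eps^d\vol(Q)\cdot S_Q(\ell)=(\ell-\eps)^d\int_Q\psi\big((\ell-\eps)z\big)\,dz\qquad\text{for all }\ell\in\bZ.
\end{equation}
The two cases of \eqref{defS} are no longer visible on the right, and $(-1)^d$ has become the sign of a Jacobian. A short induction on $d$ shows that the right-hand side is a polynomial in $\ell$.

\subsection{Relation to earlier work}
The shortest earlier route to Theorem \ref{one} that we know starts by triangulating the cone over $Q$. Overlaps are removed by a generic shift, as in Beck--Sottile \cite{BS}, or by making the pieces half-open \cite{KV}. One then tiles each piece by parallelepipeds and compares two rational generating functions. Finally, one differentiates to introduce $\varphi$, and converts the identity of rational functions into one of polynomials. (See also \cite{DVVW} for weighted generating functions, and \cite{BD} for a contour integral argument that replaces the triangulation.) Formula \eqref{key} requires no triangulation, generic choice, parallelepiped or generating function. It also treats every $\varphi$ and every $d\le n$ directly.

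Several ideas are borrowed. Lemma \ref{inout} is a version of the small shift of a cone used in \cite{BS}. Sam \cite{Sam} joins the open and closed counts into one function on $\bZ$ and applies finite differences to it; he does so for simplices, and then uses M\"obius inversion on a triangulation. The pyramid recursion is classical for volumes (see, e.g., \cite{La}), and its discrete analogue, due to Sam--Woods \cite{SW}, is the proof closest to ours. Since they sum rather than integrate, they need rational polytopes, an inclusion--exclusion formula checked with Euler characteristics, and a second induction for reciprocity. For integrals, the overlaps have measure zero and the recursion holds for dilations of either sign, so these steps disappear. Smoothing lattice points and descending through the faces also occurs in \cite{DLR}, where Poisson summation and a limit give solid angle sums. The statement of Proposition \ref{integral} is close to the polynomiality theorems for valuations in \cite{Mc,PK}. To our knowledge, the proof of reciprocity through \eqref{key} is new.

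The Hodge-theoretic interpretation of the sums \eqref{defE} is a separate result \cite[Thm.1.8]{MS}, which we neither use nor reprove.

\subsection{Structure of the paper}
Section \ref{sec2} contains the induction. In Section \ref{sec3} we prove \eqref{key} and Theorem \ref{one}. In Section \ref{sec4} we deduce Theorem \ref{main} and record its special cases.

\section{Integrals of quasi-polynomials via pyramids}\label{sec2}

Identify $M$ with $\bZ^n$. Integrals and volumes on a $d$-dimensional polytope refer to the $d$-dimensional Euclidean measure, a point having volume $1$. Functions are defined everywhere, and are not identified up to null sets.

\begin{df}
A function $\psi\colon\bR^k\to\bC$ is a {\it quasi-polynomial of degree $\le r$} if, for every $x\in\bR^k$, the function $m\mapsto\psi(x+m)$ on $\bZ^k$ is a polynomial of degree $\le r$.
\end{df}

Let $\Delta_j\psi(x):=\psi(x+e_j)-\psi(x)$ be the commuting coordinate difference operators. By Newton's interpolation formula, $\psi$ is a quasi-polynomial of degree $\le r$ if and only if every product of $r+1$ of these operators, with repetitions allowed, annihilates $\psi$.

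\begin{prop}\label{integral}
Let $\psi\colon\bR^n\to\bC$ be a locally bounded, Borel measurable quasi-polynomial of degree $\le r$, and let $Q\subset\bR^n$ be a lattice polytope of dimension $d$. Then
\begin{equation}\label{defI}
I_Q(t,x):=t^d\int_Q\psi(x+tz)\,dz
\end{equation}
is a quasi-polynomial of degree $\le r+d$ on $\bR\times\bR^n$.
\end{prop}

\begin{proof}
We use induction on $d$. For $v\in\bZ^n$ we have $I_{Q+v}(t,x)=I_Q(t,x+tv)$, and the linear map $(t,x)\mapsto(t,x+tv)$ restricts to an automorphism of $\bZ\times\bZ^n$. So we may assume that $0$ is a vertex of $Q$. If $d=0$, then $I_Q(t,x)=\psi(x)$ and we are done.

Let $d>0$. The pyramids $\{\lambda z\mid 0\le\lambda\le1,\ z\in F\}$ over the facets $F\not\ni0$ of $Q$ cover $Q$ and overlap in sets of measure zero. The volume element of such a pyramid is $c_F\lambda^{d-1}\,d\lambda\,dz$, where $c_F$ is the distance from $0$ to the affine hull of $F$. Hence, for every real $t$, positive or not,
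\[
I_Q(t,x)=\sum_{F\not\ni0}c_F\int_0^1t\cdot I_F(\lambda t,x)\,d\lambda=\sum_{F\not\ni0}c_F\int_0^tI_F(s,x)\,ds.
\]
Writing $\Delta_0$ for the difference operator in $t$, we get
\begin{equation}\label{diff}
\Delta_0I_Q(t,x)=\sum_{F\not\ni0}c_F\int_0^1I_F(t+s,x)\,ds.
\end{equation}
Now apply to $I_Q$ a product of $r+d+1$ of the operators $\Delta_0,\dots,\Delta_n$. If one factor is $\Delta_0$, the other $r+d$ factors pass under the integrals in \eqref{diff} and annihilate each $I_F$, by induction. Otherwise the product passes under the integral in \eqref{defI} and annihilates $\psi$.
\end{proof}

\section{Lattice point sums via integrals}\label{sec3}

Let $Q\subset\bR^n$ be a lattice polytope of dimension $d$. Describe it by finitely many integral inequalities
\[
h_i(x):=\langle x,u_i\rangle+a_i\ge0,\qquad u_i\in\bZ^n,\ a_i\in\bZ,
\]
an equation being written as two inequalities. A point of $Q$ lies in $\Relint(Q)$ exactly when every $h_i$ with $h_i|_Q\not\equiv0$ is positive at that point. Fix $0<\eps<1$ such that $\eps h_i<1$ on $Q$ for all $i$.

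\begin{lem}\label{inout}
Let $\ell\in\bZ$, $m\in M$ and $w\in\Relint(Q)$. Then
\[
m-\eps w\in(\ell-\eps)Q\iff
\begin{cases}
m\in\Relint(\ell Q)&\text{if }\ell>0,\\
m\in\ell Q&\text{if }\ell\le0.
\end{cases}
\]
\end{lem}

\begin{proof}
Put $k_i:=\langle m,u_i\rangle+\ell a_i$. The condition on the left reads
\[
\frac{k_i-\eps h_i(w)}{\ell-\eps}\ge0\qquad\text{for all }i.
\]
Here $k_i$ is an integer, while $\eps h_i(w)$ lies in $[0,1)$ and is zero exactly when $h_i|_Q\equiv0$. For $\ell>0$, the condition therefore says that all $k_i\ge0$, with $k_i>0$ whenever $h_i|_Q\not\equiv0$. This means $m\in\Relint(\ell Q)$. For $\ell\le0$, it says that all $k_i\le0$. This means $m\in\ell Q$; for $\ell=0$, note that these inequalities force $m=0$ because $Q$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $B:=-\eps\Relint(Q)$, and define
\[
\psi(x):=\sum_{m\in M}\varphi(m)\cdot1_B(x-m).
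\]
The sum is locally finite, so $\psi$ is locally bounded and Borel measurable. It is a quasi-polynomial of degree $\le r$, since $\psi(x+k)=\sum_m\varphi(m+k)\cdot1_B(x-m)$ for $k\in M$.

Let $\ell\in\bZ$ and $t:=\ell-\eps$. By Lemma \ref{inout}, the set $m+B$ is contained in $tQ$ if $m$ occurs in the sum \eqref{defS}, and is disjoint from $tQ$ otherwise. Since $t<0$ exactly when $\ell\le0$, a change of variables gives
\[
I_Q(t,0)=\frac{t^d}{|t|^d}\int_{tQ}\psi(z)\,dz=\vol(B)\cdot S_Q(\ell).
\]
This is \eqref{key}, as $\vol(B)=\eps^d\vol(Q)>0$. By Proposition \ref{integral}, the function $\ell\mapsto I_Q(\ell-\eps,0)$ on $\bZ$ is a polynomial of degree $\le r+d$.
\end{proof}

\begin{example}
For $Q=[0,1]\subset\bR$ and $\varphi=1$, the function $\psi$ is the indicator function of $\bigcup_{m\in\bZ}(m-\eps,m)$. Then $\eps^{-1}\int_0^{\ell-\eps}\psi=\ell-1$ for all $\ell\in\bZ$. This is the number of integers in $(0,\ell)$ if $\ell>0$, and minus the number of integers in $[\ell,0]$ if $\ell\le0$.
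\end{example}

\section{Applications to reciprocity and purity}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{one}, the first expression in \eqref{defE} is the polynomial
\begin{equation}\label{ES}
\wti E^\varphi_{P,f}(\ell,y)=\sum_{Q\preceq P}f_Q(y)\cdot(1+y)^{\dim Q}\cdot S_Q(\ell).
\end{equation}
A face $G$ is the disjoint union of the relative interiors of its faces, and $\varphi(-m)=(-1)^r\varphi(m)$. So \eqref{defS} gives, for $\ell>0$,
\begin{equation}\label{face}
\sum_{Q\preceq G}S_Q(\ell)=(-1)^{r+\dim G}\cdot S_G(-\ell).
\end{equation}
Both sides are polynomials, so \eqref{face} holds for all $\ell\in\bZ$. Next, replacing $y$ by $1/y$ in \eqref{defD} gives
\[
\bD(f)_Q(1/y)\cdot(1+1/y)^{\dim Q}=\sum_{Q\preceq G\preceq P}f_G(y)\cdot(-1-y)^{\dim G}.
\]
Multiplying by $S_Q(\ell)$ and summing over $Q$, we obtain
\[
\begin{split}
\wti E^\varphi_{P,\bD(f)}(\ell,1/y)&=\sum_{G\preceq P}f_G(y)\cdot(-1-y)^{\dim G}\cdot\sum_{Q\preceq G}S_Q(\ell)\\
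&\overset{\eqref{face}}{=}(-1)^r\cdot\wti E^\varphi_{P,f}(-\ell,y).
\end{split}
\]
This is \eqref{rec1}. Multiplying it by $(1+y)^r=y^r(1+1/y)^r$ gives \eqref{rec2}.
\end{proof}

\begin{rem}[Negative dilations and constant term]
Inserting the second case of \eqref{defS} into \eqref{ES} yields, for every integer $\ell\ge0$,
\[
\wti E^\varphi_{P,f}(-\ell,y)=\sum_{Q\preceq P}f_Q(y)\cdot(-1-y)^{\dim Q}\cdot\sum_{m\in\ell Q\cap M}\varphi(-m).
\]
For $\ell=0$ the inner sum is $\varphi(0)$. Section \ref{sec3} did not use homogeneity, so this formula holds for an arbitrary polynomial $\varphi$.
\end{rem}

\begin{example}[Purity]
The purity formulae follow from Theorem \ref{main} as in \cite{MS}. Fix $Q'\preceq P$. For $Q\preceq Q'$, let $g_Q(t)$ be the $g$-polynomial of the order dual of the interval $[Q,Q']$. By Stanley \cite{St}, these polynomials satisfy
\[
t^{\dim Q'-\dim Q}\cdot g_Q(1/t)=\sum_{Q\preceq G\preceq Q'}(t-1)^{\dim G-\dim Q}\cdot g_G(t).
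\]
Set $f_Q(y):=g_Q(-y)$ for $Q\preceq Q'$, and $f_Q:=0$ otherwise. At $t=-1/y$, this identity says that $\bD(f)=(-y)^{-\dim Q'}\cdot f$. Hence \eqref{rec2} becomes
\[
E^\varphi_{P,f}(-\ell,y)=(-y)^{r+\dim Q'}\cdot E^\varphi_{P,f}(\ell,1/y).
\]
The case $Q'=P$ is \cite[Thm.1.3, Thm.2.6]{BGM}.
\end{example}

\end{document}
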